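\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\g{\gamma}
\def\k{\kappa}
\def\s{\sigma}
\def\e{\varepsilon}
\def\dO{\,d\Omega}
\def\bn{\bar\nabla}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Lc{{\cal L}}

\begin{document}

\centerline{\large\bf Horizon charges determine the supertranslation field}
\centerline{\large\bf of a Schwarzschild black hole}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the charges of the near-horizon symmetries of the Comp\`ere--Long
black hole with a finite supertranslation field $C(\theta,\varphi)$. The
variation of the charge has so far been integrated for axially symmetric
fields. We integrate it for every field for which the metric is regular
outside the horizon, allowing the mass to vary. The normalized charge density
$J$ is a Monge--Amp\`ere operator acting on $C$. We prove that the charges
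determine the mass and the field uniquely, recover the field from a convex
variational principle, and find a necessary and sufficient condition for a
given density to occur. In particular, a smooth positive density of unit mean
occurs if $J>1/2$ everywhere or if $J<2$ everywhere. Neither constant can be
improved.
\end{abstract}

\section{Introduction}

The asymptotic symmetries of gravity at null infinity \cite{bondi,sachs}
include supertranslations. A supertranslated black hole has the same mass as
the original one but different superrotation charges \cite{comp,hps}. A second
infinite-dimensional symmetry acts at the horizon, and its charges include the
moments of the horizon area element \cite{don1,don2,cfp,grum}. One would like
to know how much of the supertranslation field these charges record. To first
order in the field, and in the Bondi gauge, the effect of a supertranslation
on the horizon was found in \cite{hps,don3}.

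Finite fields can be studied using the exact static solution of Comp\`ere and
Long \cite{comp}. In paper \cite{iofa1} this solution was written in
coordinates with the horizon at $r=2M$, and for $C=C(\theta)$ the variation of
the horizon charge was integrated. In paper \cite{iofa2} fields depending on
both angles were considered. A sufficient condition of integrability was
obtained there and verified for $C=C(\theta)$. In paper \cite{iofa3} the
calculation was made in several coordinate systems, with the conclusion that
for a general field the variation is not integrable. These papers do not
consider the inverse problem of finding the field from the charges.

We consider all smooth fields $C(\theta,\varphi)$ for which the metric of
\cite{comp} is regular down to the horizon. No symmetry or smallness is
assumed. We show that, in the coordinates of \cite{iofa1}, every
supertranslation is an asymptotic horizon symmetry and the charge is always
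integrable. It is equal to
\begin{equation}\label{main}
S[f]=M^2\oint fJ\dO,\qquad
J=\frac{\det\big(\sqrt{1-|Du|^2}\,\delta_A^B-D_AD^Bu\big)}{\sqrt{1-|Du|^2}},
\qquad u=\frac{2C}{M},
\end{equation}
where $f$ is the parameter of the horizon symmetry.

Next, we solve the inverse problem. We prove that $M$ and $C$ are uniquely
fixed by the charges, and that $C$ minimizes an explicit convex functional. A
smooth positive $J$ of unit mean belongs to a black hole if and only if the
minimizer satisfies $\sup|DC|<M/2$. This is always the case if
\begin{equation}\label{mu}
\mu\equiv\max\Big(\min J,\ \frac{1}{\max J}\Big)>\frac12 ,
\end{equation}
and then $|DC|\le M\sqrt{\mu(1-\mu)}$. Both the threshold and the bound are
sharp.

The operator in (\ref{main}) turns out to be known in a different subject.
It describes optimal transport on the sphere with the squared chordal distance
as the cost \cite{gm,kw}. Kitagawa and Warren \cite{kw} proved solvability of
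the corresponding equation when the densities have small logarithmic gradients
or are close in the Wasserstein distance. We use their continuity scheme, a
second-derivative estimate of the type introduced in \cite{mtw}, and the
duality argument of optimal transport \cite{gm,mccann}. Solutions with an
isolated singularity, which we use as barriers, are known to be extremal for
the Euclidean Monge--Amp\`ere equation \cite{jtx}. To our knowledge, the
relation of this equation to horizon charges, the sharp condition (\ref{mu})
and the general criterion are new.

\section{Schwarzschild metric with a general supertranslation field}

In this section we write the metric of \cite{comp} in terms of a map of the
sphere to itself and calculate the area element of the horizon. We set $G=1$.

Let $n(z^A)$ be the unit vector in $\mathbb{R}^3$, $e_A=\pa_An$ and
$\g_{AB}=e_A\cdot e_B$. The covariant derivative on the unit sphere is $D_A$,
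so that $D_Ae_B=-\g_{AB}n$. Indices $A,B,\dots$ are moved with $\g_{AB}$, and
tangent vectors are regarded as vectors in $\mathbb{R}^3$, e.g.\
$DC=D^AC\,e_A$. The constant mode of $C$ is a time translation, and we take
$C$ to have zero mean.

The solution of \cite{comp} is the Schwarzschild metric in isotropic form,
\begin{equation}
ds^2=-\Big(\frac{1-M/2\rho_s}{1+M/2\rho_s}\Big)^2dt^2
+\Big(1+\frac{M}{2\rho_s}\Big)^4dX\cdot dX,\qquad \rho_s=|X|,
\end{equation}
in which one substitutes (Eq.~(29) of \cite{comp})
\begin{equation}\label{X}
X=(\rho-C)\,n-DC .
\end{equation}
As in \cite{iofa1}, we replace $\rho$ by $r=\rho_s(1+M/2\rho_s)^2$ and denote
\begin{equation}
V=1-\frac{2M}{r},\qquad K=2\rho_s=r-M+rV^{1/2},\qquad b=\frac{2DC}{K}.
\end{equation}
We also introduce
\begin{equation}\label{Phi}
w=\sqrt{1-b^2},\qquad W_{AB}=w\g_{AB}-D_Ab_B,\qquad
\Phi=\frac{X}{\rho_s}=wn-b .
\end{equation}
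Then $\rho-C=Kw/2$, and the metric is
\begin{equation}\label{metric}
ds^2=-Vdt^2+\frac{dr^2}{V}+r^2\,d\Phi\cdot d\Phi .
\end{equation}
The whole dependence on $C$ is contained in the unit vector $\Phi(r,z)$.
Using $dK/dr=K/(rV^{1/2})$, we find
\begin{equation}\label{dPhi}
\pa_A\Phi=W_A{}^B\Big(e_B+\frac{b_B}{w}n\Big),\qquad
\pa_r\Phi=\frac{b^B}{rV^{1/2}}\Big(e_B+\frac{b_B}{w}n\Big).
\end{equation}
The components of the metric are therefore
\begin{equation}\label{comp}
g_{rr}=\frac{1}{Vw^2},\qquad g_{rA}=\frac{rW_A{}^Bb_B}{V^{1/2}w^2},\qquad
g_{AB}\equiv\s_{AB}=r^2W_A{}^CW_B{}^D\Big(\g_{CD}+\frac{b_Cb_D}{w^2}\Big).
\end{equation}
For $C=C(\theta)$ they reduce to those of \cite{iofa1}. It follows from
(\ref{dPhi}) that the Jacobian of the map $n\mapsto\Phi$, including its sign,
is $\det W/w$. Here $\det W$ is the determinant of the mixed tensor.

At the horizon $K=M$ and $b=Du$ with $u=2C/M$. We write $W[u]$ and $\Phi_u$
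for the values of (\ref{Phi}) at $b=Du$. The area element of the horizon is
\begin{equation}\label{J}
\sqrt\s\,d^2z=4M^2J[u]\dO,\qquad
J[u]=\frac{\det W[u]}{w}=w-D^2u+\frac{\det(D_AD^Bu)}{w}.
\end{equation}

We call a smooth field {\it admissible} if
\begin{equation}\label{adm}
|Du|<1\qquad\mbox{and}\qquad W[u]>0
\end{equation}
at all points. The first condition means that the horizon is present at every
angle. The second is the requirement of \cite{comp} that the horizon enclose
the surface on which the substitution (\ref{X}) degenerates. The matrix
$KW=(K^2-4|DC|^2)^{1/2}\g-2DDC$ increases with $r$, so $W>0$ for all
$r\ge2M$. At each $r$ the map $\Phi$ is then a covering of the sphere by the
sphere, and hence a diffeomorphism. In particular,
\begin{equation}
\oint J[u]\dO=4\pi .
\end{equation}
The condition $W[u]>0$ in (\ref{adm}) can be replaced by $J[u]>0$. Indeed,
$W[u]>0$ at a maximum of $u$, and if $J[u]>0$ no eigenvalue can pass through
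zero.

\section{Supertranslations as asymptotic horizon symmetries}

In this section we describe the asymptotic Killing vectors and show that they
include the generators of all supertranslations.

The components (\ref{comp}) are expanded in powers of $y=(r-2M)^{1/2}$. Taking
$x^i=(y,z^A)$ as the spatial coordinates, we have
\begin{equation}\label{static}
ds^2=-N^2dt^2+q_{ij}dx^idx^j,\qquad N=y/\sqrt r .
\end{equation}
For an admissible field $q_{ij}$ is smooth and positive definite up to $y=0$.
If $s_i$ is the outward unit normal to the surfaces $y={\rm const}$, then at
the horizon
\begin{equation}\label{kappa}
\pa_iN=\k s_i,\qquad \k=1/4M .
\end{equation}
The asymptotic Killing vectors of \cite{iofa1,iofa2} are the fields $\chi$
which are smooth in $(t,y,z^A)$ and satisfy
\begin{equation}\label{akv}
\chi^y=O(y),\qquad \pa_t\chi^i=O(y^2).
\end{equation}
They give $L_\chi g_{tt}=O(y^2)$, $L_\chi g_{ti}=O(y^2)$ and
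$L_\chi g_{ij}=O(1)$. We denote by $\chi^t_0$ the value of $\chi^t$ at $y=0$.

Under a supertranslation $\delta_TC=T$, where $T$ has zero mean. At fixed $r$
and $z^A$ we obtain from (\ref{Phi}) and (\ref{dPhi})
\begin{equation}\label{chiT}
\delta_T\Phi=-\frac{2D^BT}{K}\Big(e_B+\frac{b_B}{w}n\Big)=\chi_T^A\pa_A\Phi,
\qquad \chi_T=-\frac2K\,(W^{-1})^{AB}D_BT\,\pa_A .
\end{equation}
By (\ref{metric}) this gives $\delta_Tg=L_{\chi_T}g$ exactly. The vector
$\chi_T$ is smooth in $y$, does not depend on $t$ and has no radial component.
Thus {\it it satisfies (\ref{akv}) for every $T$}.

The generator used in \cite{iofa1,iofa2} has in addition a radial component.
That component equals the variation of the function $r(\rho,z;C)$ at fixed
$\rho$, and it drops out when the metrics are compared at fixed $r$. If it is
kept, one is led to the restriction $wT=b\cdot DT$ at the horizon. This
restriction forces $T$ to vanish at its maximum and minimum, so that its only
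smooth solution is $T=0$.

Since $J\dO$ is the pull-back of $d\Omega$ by $\Phi_u$, Eq.~(\ref{chiT}) also
gives the variation of $J$:
\begin{equation}\label{dJ}
\delta J=-D_A\big(J\,(W^{-1})^{AB}D_B\,\delta u\big).
\end{equation}

\section{The surface charge for an arbitrary field}

In this section we calculate the variation of the surface charge and integrate
it. The variations $h_{\mu\nu}=\delta g_{\mu\nu}$ are induced by arbitrary
$\delta M$ and $\delta C$ at fixed $(t,y,z^A)$, so the horizon stays at $y=0$.

The variation of the charge is \cite{bb,bc}
\begin{equation}
\delta Q_\chi=\frac1{16\pi}\lim_{y\to0}\oint\sqrt{-g}\,F^{yt}\,d^2z ,
\end{equation}
\begin{align}\label{F}
F^{\mu\nu}={}&\chi^\mu\nabla^\nu h-\chi^\mu\nabla_\lambda h^{\nu\lambda}
+\chi_\lambda\nabla^\mu h^{\nu\lambda}+\tfrac12h\nabla^\mu\chi^\nu\nonumber\\
&+\tfrac12h^{\mu\lambda}(\nabla^\nu\chi_\lambda-\nabla_\lambda\chi^\nu)
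-(\mu\leftrightarrow\nu).
\end{align}
Let $\bn$ be the connection of $q_{ij}$, $\bar h=q^{ij}h_{ij}$ and
$\xi=N\chi^t$. In Appendix A we show that for the vectors (\ref{akv})
\begin{equation}\label{RT}
\sqrt{-g}\,F^{yt}=\sqrt\s\,s_i\Big[\xi\,(\bn_jh^{ij}-\bn^i\bar h)
+(\bar hq^{ij}-h^{ij})\,\pa_j\xi\Big]+O(y).
\end{equation}
This is the Regge--Teitelboim surface term \cite{rt}. At the horizon $\xi=0$
and, by (\ref{kappa}), $\pa_j\xi=\k\chi^t_0s_j$. Moreover,
\[
\bar h-h^{ij}s_is_j=\s^{AB}\delta\s_{AB}=2\,\delta\sqrt\s/\sqrt\s .
\]
Hence, for every admissible field,
\begin{equation}\label{dQ}
\delta Q_\chi=\frac{\k}{8\pi}\oint\chi_0^t\;\delta\sqrt\s\;d^2z .
\end{equation}
For $\chi=\pa_t$ this is $\delta M$, which checks the normalization. The
expression has the form known for horizons in Gaussian null coordinates
\cite{don1,don2}.

At fixed mass, Eq.~(\ref{dQ}) integrates to
$Q_\chi=(M/8\pi)\oint\chi^t_0J\dO$. For $C=C(\theta)$ this is the charge of
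\cite{iofa1}, up to normalization. To let the mass vary we rescale the
parameter, as is usual for horizon charges \cite{grum}, and set
$\chi^t_0=2\pi f(z)/\k$ with $\delta f=0$. Then {\it the variation is exact on
the whole space of admissible pairs $(M,C)$, and the charge is}
\begin{equation}\label{S}
S[f]=\frac14\oint f\sqrt\s\,d^2z=M^2\oint fJ[u]\dO .
\end{equation}
The zero mode $S[1]=4\pi M^2$ is the entropy.

The sufficient condition of integrability found in \cite{iofa2} is that the
leading part of the determinant of the spatial metric be a function of
$\det\s$. It is in fact satisfied for every field, because (\ref{comp}) gives
\begin{equation}
g_{rr}-g_{rA}\s^{AB}g_{rB}=\frac{1}{Vw^2}-\frac{b^2}{Vw^2}=\frac1V .
\end{equation}
Thus there is no obstruction to integrability in the coordinates
(\ref{static}). Variations at fixed $\rho$, also considered in \cite{iofa3},
displace the horizon and do not preserve the near-horizon form of the metric.
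We do not use them.

From (\ref{dJ}) we obtain the action of supertranslations on the charges,
\begin{equation}\label{pair}
\delta_TS[f]=2M\oint J\,(W^{-1})^{AB}D_Af\,D_BT\dO .
\end{equation}
The right-hand side is symmetric in $f$ and $T$ and is positive for
$f=T\neq0$. Every supertranslation therefore changes the horizon charges.

\section{Reconstruction of the supertranslation field}

In this section we show that the charges determine the field, and then we
construct the field from them. The charge $S[1]$ gives $M$, and the remaining
charges give the function $J$. It remains to solve the equation $J[u]=J$.

Let $u_0$ and $u_1$ be admissible, and let $\lambda_0,\lambda_1>0$ be the
minima over the sphere of the lower eigenvalues of $W[u_0]$ and $W[u_1]$. Put
$v=u_1-u_0$ and $u_\tau=u_0+\tau v$, $0\le\tau\le1$. Since $w$ is a concave
function of $Du$,
\begin{equation}
W[u_\tau]\ge(1-\tau)W[u_0]+\tau W[u_1]
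\ge\big((1-\tau)\lambda_0+\tau\lambda_1\big)\g .
\end{equation}
So the admissible fields form a convex set. In two dimensions the matrix
$wJW^{-1}=(\det W)W^{-1}$ has the same eigenvalues as $W$, and $w\le1$.
Integrating (\ref{dJ}) along $u_\tau$, we obtain
\begin{align}\label{mono}
\oint\big(J[u_1]-J[u_0]\big)v\dO
&=\int_0^1d\tau\oint\big(JW^{-1}\big)^{AB}_{\tau}D_Av\,D_Bv\dO\nonumber\\
&\ge\frac{\lambda_0+\lambda_1}{2}\oint|Dv|^2\dO .
\end{align}
If $J[u_1]=J[u_0]$, then $v$ is constant, and it vanishes because its mean is
zero. Thus {\it two admissible black holes with equal horizon charges have the
same $M$ and the same $C$.}

The reconstruction is stable. For two black holes of equal mass,
Eq.~(\ref{mono}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{stab}
\oint|D(C_1-C_0)|^2\dO\le\frac{1}{M^2(\lambda_0+\lambda_1)^2}
\sum_{l\ge1,\,m}\frac{|S_1[Y_{lm}]-S_0[Y_{lm}]|^2}{l(l+1)} ,
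\end{equation}
where $Y_{lm}$ are orthonormal spherical harmonics.

To construct the field, we define for a continuous function $u$ and a unit
vector $p$
\begin{equation}\label{G}
u^*(p)=\max_{n:\ n\cdot p\ge0}\big[n\cdot p+u(n)\big],\qquad
G_J[u]=\oint u^*\dO-\oint Ju\dO .
\end{equation}
The functional $G_J$ is convex, continuous in the uniform norm, and unchanged
when a constant is added to $u$. Let $\Lc$ be the set of functions with zero
mean and Lipschitz constant at most one. This set is compact, so $G_J$ has a
minimizer in $\Lc$ for every $J$.

We need two properties of (\ref{G}). First, suppose that $u$ has Lipschitz
constant $\ell<1$, and let $n$ be a point at which the maximum is attained. If
$d$ is the angle between $n$ and $p$, a displacement of $n$ towards $p$
increases $n\cdot p$ at the rate $\sin d$ and decreases $u$ at a rate at most
$\ell$. Therefore
\begin{equation}\label{inside}
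d\le\arcsin\ell<\pi/2 ,
\end{equation}
and $n$ is an interior point of the hemisphere. If $u$ is differentiable at
$n$, the part of $p$ tangent at $n$ equals $-Du(n)$, that is, $p=\Phi_u(n)$.

Second, suppose that $u\in\Lc$ has $\ell<1$, that the maximum is attained at
$n=\Psi(p)$ for almost all $p$, and that
\begin{equation}\label{push}
\oint f(\Psi(p))\dO=\oint fJ\dO
\end{equation}
for all continuous $f$, where $J$ is smooth and positive. Then $u$ is the only
minimizer of $G_J$ in $\Lc$. Indeed, any $\tilde u\in\Lc$ satisfies
$\tilde u^*(p)\ge\Psi(p)\cdot p+\tilde u(\Psi(p))$. By (\ref{push}),
\begin{equation}
G_J[\tilde u]\ge\oint\Psi(p)\cdot p\dO=G_J[u].
\end{equation}
In the case of equality, $\Psi(p)$ is a maximum point for $\tilde u$ as well,
for almost all $p$. Lipschitz functions are differentiable almost everywhere,
and by (\ref{push}) a set has measure zero if and only if its preimage under
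$\Psi$ does. For almost all $p$, the gradients $Du$ and $D\tilde u$ at
$\Psi(p)$ thus exist and both equal minus the tangential part of $p$. Hence
$D\tilde u=Du$ almost everywhere, and $\tilde u=u$.

For an admissible field the first property gives $\Psi=\Phi_u^{-1}$. Then
(\ref{push}) is the change of variables formula with $J=J[u]$. We conclude
that {\it $2C/M$ is the unique minimizer of $G_J$ in $\Lc$, where $J$ is the
density of the horizon charge.}

Geometrically, $Mu^*/2$ is the value of the coordinate $\rho$ on the horizon.
The map $\Phi_u$ is the optimal transport of $J\dO$ to $d\Omega$ for the cost
$|n-p|^2/2$, with displacements restricted to angles not exceeding $\pi/2$.

\section{The range of the horizon charges}

In this section we determine which charges occur. By a {\it density} we mean a
smooth positive function $J$ with $\oint J\dO=4\pi$. We call it
{\it realizable} if $J=J[u]$ for an admissible $u$. We begin with axially
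symmetric densities, next derive a bound valid without symmetry, and finally
state the general criterion.

For $u=u(\theta)$ the map $\Phi_u$ sends the point with polar angle $\theta$
to the point with polar angle $\Theta=\theta-\arcsin u'$. The eigenvalues of
$W$ and the density are
\begin{equation}\label{axi}
w-u''=w\,\Theta',\qquad w-u'\cot\theta=\frac{\sin\Theta}{\sin\theta},\qquad
J=\frac{\Theta'\sin\Theta}{\sin\theta}.
\end{equation}
By uniqueness, a density $J(\theta)$ can be realized only by an axially
symmetric field. From (\ref{axi}) this field is given by
\begin{equation}\label{quad}
1-\cos\Theta(\theta)=\int_0^\theta J(\vartheta)\sin\vartheta\,d\vartheta,
\qquad u'=-\sin(\Theta-\theta),
\end{equation}
and it is necessary that
\begin{equation}\label{axicrit}
|\Theta(\theta)-\theta|<\pi/2\qquad\mbox{for all }\theta .
\end{equation}
Conversely, let (\ref{axicrit}) hold and put $R=\sin\Theta/\sin\theta$. Its
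square is the product of the mean values of $J$ over the two caps bounded by
the parallel $\theta$. So $R$ is a smooth positive function of $\cos\theta$,
and $du/d\cos\theta=R\cos\theta-\cos\Theta$ is smooth, including at the poles.
By (\ref{axi}) the field is admissible. Thus {\it an axially symmetric density
is realizable if and only if (\ref{axicrit}) holds.}

Now let $u$ be any admissible field with $\min J[u]>1/2$, and choose $\beta$
with $1/2<\beta<\min J[u]$. Note that $\beta<1$. Fix a point $n_0$, measure
$\theta$ from it, and define
\begin{equation}\label{barrier}
\cos\frac{\Theta_\beta}{2}=\sqrt\beta\,\cos\frac\theta2,\qquad
v(\theta)=-\int_0^\theta\sin\big(\Theta_\beta(\vartheta)-\vartheta\big)\,
d\vartheta .
\end{equation}
For $0<\theta\le\pi$ we have
$\Theta_\beta'=\sqrt\beta\sin(\theta/2)/\sin(\Theta_\beta/2)$, which lies
between $0$ and $1$. So $\Theta_\beta-\theta$ decreases from
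\begin{equation}
\alpha=2\arccos\sqrt\beta<\pi/2
\end{equation}
at $\theta=0$ to zero at $\theta=\pi$. By (\ref{axi}) and the argument with
$R$, the function $v$ is smooth away from $n_0$ and satisfies there $W[v]>0$
and $J[v]=\beta$. At $n_0$ it has a conical singularity,
$v=-\theta\sin\alpha+O(\theta^2)$, which carries the remaining fraction
$1-\beta$ of the area.

Suppose that $u-v$ attains its minimum at a point other than $n_0$. At this
point $Du=Dv$ and $DDu\ge DDv$. The two values of $w$ coincide, and
$0<W[u]\le W[v]$. It follows that $J[u]\le\beta$, contrary to the choice of
$\beta$. Therefore the minimum is at $n_0$, and $u(n)-u(n_0)\ge v(\theta)$ for
all $n$. Letting $n$ approach $n_0$ along the direction $-Du(n_0)$, we obtain
\begin{equation}\label{grad}
|Du(n_0)|\le\sin\alpha=2\sqrt{\beta(1-\beta)} .
\end{equation}
Here $n_0$ is arbitrary, and we may let $\beta\to\min J[u]$.

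An upper bound on $J$ is reduced to this case by inverting the map. Consider
the smooth function $\hat u(p)=-u^*(p)=-n\cdot p-u(n)$, where
$n=\Phi_u^{-1}(p)$. The last expression is stationary in $n$, so
$D\hat u(p)=-n+(n\cdot p)\,p$. It follows that
\begin{equation}
|D\hat u(p)|=|Du(n)|,\qquad \Phi_{\hat u}=\Phi_u^{-1},\qquad
J[\hat u](p)=1/J[u](n)>0 .
\end{equation}
By the remark at the end of Sect.~2, $\hat u$ is admissible. If
$\max J[u]<2$, we can apply (\ref{grad}) to $\hat u$. Combining the two cases,
we find that {\it every admissible field with $\mu>1/2$, where $\mu$ is
defined in (\ref{mu}), satisfies}
\begin{equation}\label{bound}
|DC|\le M\sqrt{\mu(1-\mu)} .
\end{equation}

To pass from this bound to existence we use the following continuation
statement, proved in Appendix B.

{\it Let $J_0$ and $J_1$ be densities, $J_\tau=(1-\tau)J_0+\tau J_1$, and let
$J_0$ be realizable. Suppose there is $\ell<1$ such that $|Du|\le\ell$ for all
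admissible solutions of $J[u]=J_\tau$, $0\le\tau\le1$. Then $J_1$ is
realizable.}

Take $J_0=1$, which is realized by $u=0$, and $J_1=J$ with $\mu>1/2$. Along
the path $\min J_\tau\ge\min J$ and $\max J_\tau\le\max J$. So (\ref{bound})
gives the hypothesis with $\ell=2\sqrt{\mu(1-\mu)}<1$. Thus {\it for each
$M>0$, every density with $J>1/2$ everywhere, and every density with $J<2$
everywhere, is the charge density of exactly one admissible black hole.} No
restriction on the derivatives of $J$ is needed, and in the first case $\max J$
can be arbitrarily large.

These results are sharp. For $0<\beta<1$ and small $\e$ consider two families
of axially symmetric densities. In the first, $J$ is the sum of $\beta$ and a
non-negative function supported in the cap $\theta\le\e$. By (\ref{quad}),
$\Theta(\e)=\Theta_\beta(\e)$. In the second, $J\le1/\beta$ everywhere, with
equality in the cap $\theta\le\theta_1$, where
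$\sin^2(\theta_1/2)=\beta(1-\e)$. By (\ref{quad}),
$\sin^2(\Theta(\theta_1)/2)=1-\e$. In both families the value of
$\Theta-\theta$ at the edge of the cap satisfies
\begin{equation}
\Theta-\theta\to2\arccos\sqrt\beta\qquad\mbox{as }\e\to0 .
\end{equation}
If $\beta<1/2$, condition (\ref{axicrit}) is violated for small $\e$. Hence
{\it neither the constant $1/2$ nor the constant $2$ can be improved.} If
$\beta>1/2$, then $\mu=\beta$ for small $\e$ and
$\max|DC|\to M\sqrt{\beta(1-\beta)}$. So the bound (\ref{bound}) cannot be
improved either.

For densities with $\mu\le1/2$ the question is decided by the functional
(\ref{G}). {\it An arbitrary density $J$ is realizable if and only if $G_J$ has
a minimizer in $\Lc$ with Lipschitz constant strictly less than one. This
minimizer is then unique, smooth and admissible, and it equals $2C/M$.}
Necessity and uniqueness were shown in Sect.~5. Sufficiency is proved in
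Appendix C.

\section{Conclusion and discussion}

We have integrated the variation of the horizon charge for the Schwarzschild
black hole with an arbitrary admissible supertranslation field. The charge
(\ref{S}) extends the result of \cite{iofa1} to fields depending on both
angles and to variable mass. The horizon charges form a complete set of labels
for these black holes. In particular they fix the superrotation charges at
infinity, which are functionals of $M$ and $C$ \cite{comp}. To first order the
relation is $S[Y_{lm}]=2Ml(l+1)\oint CY_{lm}\dO$ for $l\ge1$. At finite
amplitude not every set of charges occurs. We have characterized those that
do, explicitly in the axially symmetric case and through the functional
(\ref{G}) in general.

The horizon itself is a round sphere for every $C$. The density $J$ describes
how its area is distributed over the angular coordinates which the static
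gauge of \cite{comp} carries inward from infinity. As for the other horizon
charges in the literature, a gauge is part of the definition. In another gauge
the relation between $J$ and $C$ need not be the same.

Sects.~5 and 6 use only the form of the operator $J[u]$, and so they also
apply to a rotating analog of the metric. In the Kerr metric with $|a|<M$ put
$r=\rho_s+M+(M^2-a^2)/4\rho_s$. Form the vector $X$ from $\rho_s$ and the
Boyer--Lindquist angles, and make the substitution (\ref{X}). The horizon is
the sphere $\rho_s=\frac12(M^2-a^2)^{1/2}$, and in the original angles its area
element is $(r_+^2+a^2)\dO$. The spatial metric and the lapse are smooth up to
the horizon, with $\pa_iN=\k s_i$. Define the charge by the surface term in
(\ref{RT}) for the normal deformation $\xi=2\pi fN/\k$. The calculation of
Sect.~4 then gives
\begin{equation}
S[f]=\frac{r_+^2+a^2}{4}\oint fJ[u]\dO,\qquad u=\frac{2C}{\sqrt{M^2-a^2}} .
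\end{equation}
For given $M$ and $a$ these charges determine $C$, and the realizable densities
are the same as in the static case.

\section{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

In this Appendix we derive (\ref{RT}). Denote $a_i=\pa_i\ln N$ and
$\eta=\delta N/N$. For the metric (\ref{static}) and a static variation,
\begin{equation}
\Gamma^t_{ti}=a_i,\qquad \Gamma^i_{tt}=N^2a^i,\qquad h^t{}_t=2\eta,\qquad
h^{ti}=0,\qquad h=2\eta+\bar h .
\end{equation}
The quantities $\nabla^th$, $\nabla_\lambda h^{t\lambda}$, $\nabla^ih^{tj}$
and $\nabla^th^{ij}$ are odd under time reflection and vanish. The first three
terms of (\ref{F}), each antisymmetrized, contribute to $F^{it}$ as follows:
\begin{align}
-\chi^t\nabla^ih&=\chi^t\big(-2\bn^i\eta-\bn^i\bar h\big),\\
\chi^t\nabla_\lambda h^{i\lambda}
&=\chi^t\big(\bn_jh^{ij}+a_jh^{ij}-2\eta a^i\big),\\
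\chi_t(\nabla^ih^{tt}-\nabla^th^{it})
&=\chi^t\big(2\bn^i\eta+2\eta a^i-a_jh^{ij}\big).
\end{align}
Their sum is $\chi^t(\bn_jh^{ij}-\bn^i\bar h)$. The remaining terms depend on
$\chi$ through
\begin{equation}
B^i=\nabla^i\chi^t-\nabla^t\chi^i
=\bn^i\chi^t+2\chi^ta^i+N^{-2}\pa_t\chi^i .
\end{equation}
They are equal to
$\frac12(2\eta+\bar h)B^i-\frac12h^{ij}B_j-\eta B^i$. All terms with $\eta$
cancel, and without any approximation
\begin{equation}
F^{it}=\chi^t\big(\bn_jh^{ij}-\bn^i\bar h\big)
+\tfrac12\big(\bar hq^{ij}-h^{ij}\big)B_j .
\end{equation}
By (\ref{akv}), $\frac12NB_j=\pa_j(N\chi^t)+O(y)$. Since
$\sqrt{-g}\,F^{yt}=N\sqrt\s\,s_iF^{it}$ and $h_{ij}$ is smooth up to $y=0$,
we obtain (\ref{RT}).

\section{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

In this Appendix we prove the continuation statement of Sect.~6. We show that
the set of $\tau$ for which $J_\tau$ is realizable is open and closed in
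$[0,1]$.

The linearization (\ref{dJ}) is a self-adjoint elliptic operator whose kernel
consists of constants. It is therefore an isomorphism between the subspaces of
functions with zero mean in the H\"older spaces $C^{2,\nu}$ and $C^{0,\nu}$.
The conditions (\ref{adm}) are open, and $J[u]-1$ has zero mean. Openness
follows from the implicit function theorem, and the solutions are smooth by
elliptic regularity.

For closedness we estimate the second derivatives of an admissible solution of
$\ln\det W=\ln J+\ln w$. Put $H=-D^2u$ and $P=\tr W=H+2w>0$. Applying $D^2$ to
the equation and dropping the non-positive term
$-\tr(W^{-1}D_CW\,W^{-1}D^CW)$ on its left-hand side, we get
\begin{equation}\label{B1}
D^2\ln J+D^2\ln w\le(W^{-1})^{AB}D^2W_{AB}.
\end{equation}
On the unit sphere $D^2D_AD_Bu=D_AD_BD^2u+4D_AD_Bu-2\g_{AB}D^2u$, so that
\begin{equation}\label{B2}
D^2W_{AB}=D_AD_BH+(D^2w-2P)\g_{AB}+4W_{AB}.
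\end{equation}
Consider a point where $H$ is maximal. There $DH=0$ and
$(W^{-1})^{AB}D_AD_BH\le0$. The Bochner formula applied to $w^2=1-|Du|^2$
gives at this point
\begin{equation}
D^2w=-\frac Zw,\qquad D^2\ln w\ge-\frac{2Z}{w^2},\qquad
Z\equiv|DDu|^2+|Du|^2+|Dw|^2 .
\end{equation}
In two dimensions $\tr W^{-1}=P/\det W=P/(wJ)$. Substituting these relations
and (\ref{B2}) in (\ref{B1}), we obtain
\begin{equation}
\frac{Z}{w^2}\Big(\frac PJ-2\Big)+\frac{2P^2}{wJ}\le8-D^2\ln J .
\end{equation}
Hence at the maximum of $H$ either $P\le2J$ or $2P^2\le J(8-D^2\ln J)$. Since
$H\le P\le H+2$, it follows that $P\le\Lambda$ on the whole sphere, with a
constant $\Lambda$ depending only on $J$. For $J=J_\tau$ this constant can be
chosen independent of $\tau$. If $|Du|\le\ell$, we conclude that
\begin{equation}\label{B5}
\frac{\sqrt{1-\ell^2}\,\min J_\tau}{\Lambda}\,\g\le W\le\Lambda\g .
\end{equation}

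The solutions are thus bounded in $C^2$. On them the equation is uniformly
elliptic and concave in the second derivatives. For such equations the
Evans--Krylov theorem (\cite{gt}, Sect.~17.4) gives a uniform bound in
$C^{2,\nu}$ for some $\nu>0$, and the Schauder estimates then bound all higher
derivatives. Any sequence of solutions has a smoothly convergent subsequence.
Its limit is admissible by (\ref{B5}), which proves closedness.

\section{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

In this Appendix we prove the sufficiency of the general criterion. Let $J$ be
a density, and let $U$ be a minimizer of $G_J$ in $\Lc$ with Lipschitz constant
$\ell<1$.

First, we show that $U$ satisfies (\ref{push}). Let $n$ be a maximum point in
(\ref{G}) for a given $p$. By (\ref{inside}) we have
$U^*(p')\ge n\cdot p'+U(n)$ for all $p'$ within the angle $\pi/2-\arcsin\ell$
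of $p$, with equality at $p'=p$. Hence $U^*$ is Lipschitz. Where it is
differentiable, $DU^*(p)$ is the part of $n$ tangent at $p$, and this fixes $n$
in the hemisphere. So for almost all $p$ the maximum point $\Psi(p)$ is unique.
At such $p$, for smooth $f$, the derivative of $(U+\e f)^*(p)$ at $\e=0$ is
$f(\Psi(p))$. The difference quotients are bounded by $\max|f|$. For small
$|\e|$ the function $U+\e f$ belongs to $\Lc$ up to a constant, so $G_J$ is
stationary. This gives (\ref{push}) for smooth $f$, and by approximation for
continuous $f$. By Sect.~5, $U$ is the only minimizer.

Next, we approximate $U$ by admissible fields. The points $n$ which are
maximum points for some $p$ form a closed set. By (\ref{push}) and $J>0$ this
set has full measure, so it is the whole sphere. Thus for each $n$ there is a
$p$ satisfying (\ref{inside}) such that
\begin{equation}
U(n')\le U(n)+(n-n')\cdot p
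\end{equation}
for all $n'$ in the hemisphere centered at $p$. The Hessian of the right-hand
side in $n'$ is $(n'\cdot p)\g\le\g$. Hence $U$ is semiconcave. By Alexandrov's
theorem it is twice differentiable almost everywhere, and the singular part of
its Hessian is non-positive. At points of twice differentiability
$n\cdot p=\sqrt{1-|DU|^2}$. Therefore
\begin{equation}\label{weak}
DDU\le\sqrt{1-|DU|^2}\;\g
\end{equation}
in the sense of distributions. Define
\begin{equation}
u_\e(n)=(1-\e)\int_{SO(3)}U(On)\,\zeta_\e(O)\,dO ,
\end{equation}
where $\zeta_\e$ is a smooth probability density which concentrates at the
identity as $\e\to0$. The function $u_\e$ is smooth, has zero mean and
satisfies $|Du_\e|\le\ell$. It is a convex combination of rotated copies of
$U$ and of the zero function, the latter with weight $\e$. By (\ref{weak}) and
the concavity of the square root as a function of the gradient,
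$W[u_\e]\ge\e\g$. So $u_\e$ is admissible.

As $\e\to0$, $u_\e\to U$ uniformly. The maximum points $\Phi_{u_\e}^{-1}(p)$
then converge to $\Psi(p)$ wherever the latter is unique. By (\ref{push}),
\begin{equation}\label{conv}
\oint fJ[u_\e]\dO\to\oint fJ\dO
\end{equation}
for every continuous $f$. The convergence is uniform for $f$ in the compact set
$\Lc$.

Finally, we apply the continuation statement to the path
$J_\tau=(1-\tau)J[u_\e]+\tau J$. Choose $\Delta>0$ such that
$\ell+2\sqrt\Delta<1$. By Sect.~5, an admissible solution $u$ of
$J[u]=J_\tau$ minimizes $G_{J_\tau}$ in $\Lc$. By (\ref{conv}),
$G_{J_\tau}\to G_J$ as $\e\to0$, uniformly on $\Lc$ and in $\tau$. The set
$\Lc$ is compact and $G_J$ has only one minimizer. So we can fix $\e$ so small
that $|u-U|\le\Delta$ for all such solutions and all $\tau$.

An admissible field satisfies $DDu\le\g$. Follow the geodesic which starts at a
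point $n$ in the direction $-Du(n)$. After a distance $s$ the change of $u$ is
at most $-|Du(n)|s+s^2/2$, and it is at least $-\ell s-2\Delta$. Taking
$s=2\sqrt\Delta$, we obtain
\begin{equation}
|Du|\le\ell+2\sqrt\Delta<1 .
\end{equation}
This is the hypothesis of the continuation statement, and therefore $J$ is
realizable. The field which realizes it minimizes $G_J$, so it coincides
with $U$.

\end{document}
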